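# Self-Organising Memristive Networks under Periodic Drive: An Exact Potential with Two Electrodes, Universal Dynamics with Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** The collective dynamics of self-organising memristive networks (SOMNs) is usually described as relaxation in an approximate, two-terminal effective potential. We determine how many electrodes this picture can survive under rapid periodic drive. With two electrodes, every network of unipolar junctions has an exact potential. For the standard rate-balance law it is strictly convex, so the time-averaged dynamics has a single attractor. With three electrodes, the same junctions are dynamically universal: for each $n$ there is one fixed network that can be made to follow any dissipative $n$-dimensional vector field, to any accuracy and for all time, by changing only the waveform. With more electrodes the network need not be designed. Any sufficiently conductive bulk with $3n+4$ point contacts is universal in dimension $n$, as is a single wire crossing $n+4$ electrodes. Five volatile junctions can therefore support arbitrarily many attractors, six can oscillate, and seven can be chaotic.

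## 1 Introduction

Physical learning systems compute with the dynamics that a material already has, so their reach depends on which dynamics the material can produce. In SOMNs, nanoscale junctions with short-term memory interact through Kirchhoff's laws. A recent Perspective [1] organises their theory around a mean-field equation in which the average junction state descends an effective potential [2,3]. This description is approximate and breaks down near conductance transitions. The Perspective also attributes the fading memory of SOMNs to junction volatility. It leaves open the extension to many terminals and the number of states that a network can store.

Several exact results bear on these questions. Lyapunov functions are known for circuits whose resistances are linear in the internal state [4], and fading memory has been proved for small inputs [5]. Pershin and Slipko introduced the time-averaged dynamics of pulse-driven networks and obtained a potential when its Jacobian is symmetric [6]. Ascoli and co-workers designed pulse trains that give one non-volatile cell a programmable number of stable responses [7]. Their averaged dynamics is one-dimensional, so it cannot oscillate. To our knowledge, none of this work determines which dynamics Kirchhoff coupling can generate among junctions that individually only relax.

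Here we show that the answer changes sharply between two and three electrodes. Two electrodes always give an exact potential (Theorem 1). Three electrodes suffice for arbitrary dynamics in a fixed network (Theorem 2), which is our main result. Universality also holds for disordered networks with enough contacts (Theorem 3). These networks contain no capacitors, inductors or transistors. The drive is periodic and receives no feedback from the network.

Sec. 2 sets out the model and derives the potential. Sec. 3 proves the universality theorems. Sec. 4 draws the consequences for memory, and Sec. 5 gives an outlook.

## 2 Driven SOMNs as dynamical systems

### 2.1 Averaged network dynamics

We use the lumped-circuit model. A network is a finite connected graph whose edges are junctions. Some nodes are electrodes with prescribed potentials, and the others float. Junction $e$ has a state $g_e\in[0,1]$ and obeys

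$$G_e=G_{\rm off}+\Delta G\,g_e,\qquad \dot g_e=F(g_e,v_e), \tag{1}$$

where $G_{\rm off},\Delta G>0$ and Kirchhoff's laws fix the voltage drop $v_e$. The function $F$ is locally Lipschitz, with $F(0,v)\ge0\ge F(1,v)$ at all voltages that occur. **Box 1** lists the further properties that we use.

A *waveform* is a finite list of electrode voltage patterns $u^k$, applied in turn for fractions $p_k$ of a period $T$. In one period the state changes by $T\bar F(g)+O(T^2)$. We therefore study the averaged dynamics [6]

$$\dot g_e=\bar F_e(g)=\sum_k p_k\,F\big(g_e,v_e^k(g)\big), \tag{2}$$

where $v^k(g)$ is the response to $u^k$. For DC drive, eqn. (2) is exact. We return to finite $T$ in sec. 4.1.

> **Box 1: Junction kinetics**
>
> **(U)** *Unipolarity.* $F$ is even in $v$ and strictly increasing in $|v|$.
>
> **(M)** *No internal positive feedback.* $F$ is strictly decreasing in $g$.
>
> **(E)** *Volatility and exponential activation.* There is a rest state $g_0\in(0,1)$ with $F(g_0,0)=0$ and $\partial_gF(g_0,0)=-\lambda<0$. For some $\eta,\alpha>0$, we have $e^{-\eta|v|}F(g,v)\to\alpha$ as $g\to g_0$ and $|v|\to\infty$.
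>
> The potentiation–depression rate-balance law [8] for a symmetric nanowire junction,
>
> $$F=\kappa_Pe^{\eta_P|v|}(1-g)-\kappa_De^{-\eta_D|v|}g, \tag{3}$$
>
> has all three properties for all positive parameter values. Such a junction is neither bistable nor has negative differential conductance.

### 2.2 An exact effective potential

**Theorem 1.** *Assume (U); the law may vary from junction to junction. Suppose that either*

*(a) all patterns are multiples of one pattern, up to additive constants, or*

*(b) $F$ is affine in $v^2$.*

*Then there are a $C^1$ function $\mathcal V$ and mobilities $\mu_e(g)>0$ such that*

$$\bar F_e=-\mu_e\,\partial\mathcal V/\partial g_e. \tag{4}$$

*If (M) also holds, then $\mathcal V$ is strictly convex and every trajectory converges to its unique minimiser.*

Case (a) includes every waveform on two electrodes, and DC drive on any number of electrodes.

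*Proof.* Let $\sigma_e(g)=\sum_kp_k(v_e^k)^2$. The mean dissipated power is

$$\bar P(g)=\sum_kp_k\min_\phi\sum_eG_e\,v_e(\phi,u^k)^2,$$

where the minimum is over the floating potentials $\phi$. A minimum of affine functions is concave, so $\bar P$ is concave. The minimiser is unique and smooth in $g$, so $\partial\bar P/\partial g_e=\Delta G\,\sigma_e$.

In case (a), write $v_e^k=s_kw_e(g)$ with $\sum_kp_ks_k^2=1$, and put $\hat F_e(x,\sigma)=\sum_kp_kF(x,s_k\sqrt\sigma)$. In case (b), put $\hat F_e(x,\sigma)=F(x,\sqrt\sigma)$. In both cases $\bar F_e=\hat F_e(g_e,\sigma_e)$, and $\hat F_e$ is continuous and strictly increasing in $\sigma$.

The values of $\sigma_e$ lie in a bounded interval. Continue $\hat F_e$ outside it with unit slope in $\sigma$. Then $\hat F_e(x,\cdot)$ has a unique zero $\psi_e(x)$, which is continuous in $x$. Define

$$\mathcal V(g)=\sum_e\int_0^{g_e}\psi_e(x)\,dx-\frac{\bar P(g)}{\Delta G}. \tag{5}$$

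Both $\bar F_e$ and $-\partial\mathcal V/\partial g_e$ have the sign of $\sigma_e-\psi_e(g_e)$. Their ratio, set to 1 where both vanish, gives eqn. (4).

Thus $\mathcal V$ decreases strictly except at its critical points, and LaSalle's principle shows that every trajectory approaches them. Under (M), each $\psi_e$ is strictly increasing. Then $\mathcal V$ is strictly convex and has only one critical point. ∎

The form of eqn. (5), a local cost combined with dissipated power, comes from the theory of adaptive transport networks [9,10]. Fast periodic loads of rank one [11] and quadratic adaptation rules [12] have also been treated there. Theorem 1 carries that idea to general unipolar kinetics.

No closure approximation is involved, and eqn. (4) holds through conductance transitions. Under (M), minimising $\mathcal V$ at fixed $\langle g\rangle$ gives a convex one-variable potential whose minimum is the exact stationary value of $\langle g\rangle$. Competing minima in a two-terminal unipolar network therefore require positive feedback within the junction law.

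## 3 Programmable dynamics in multi-terminal SOMNs

With three electrodes, patterns need not be proportional. The coupling from junction $j$ to junction $e$ then involves the time average of $v_j\,\partial_vF(g_e,v_e)$, which is generally not symmetric in $e$ and $j$. We show that this asymmetry can be used to program the network, in the sense of **Box 2**.

Throughout this section the junctions are identical and satisfy (E). We choose units in which $\eta=1$ and the rest conductance is 1.

> **Box 2: Emulation and universality**
>
> A *target* is a continuous vector field $X$ on the closed unit ball $\mathbb B\subset\mathbb R^n$, with $\xi\cdot X(\xi)<0$ on the boundary.
>
> A *cell* is a subset of state space that is a product of closed balls in some smooth coordinates $(\xi,\zeta_1,\dots,\zeta_r)$. Here $\xi$ ranges over $\mathbb B$ and is an affine function of the state.
>
> A system *emulates $X$ with error $\varepsilon$* if it points strictly inwards through every face of some cell and, for some $\nu>0$,
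>
> $$\big|\nu^{-1}\dot\xi-X(\xi)\big|<\varepsilon\quad\text{throughout the cell.}$$
>
> The cell has non-empty interior and traps trajectories, so this inequality holds for all future times.
>
> A network is *$n$-universal* if, for every target on $\mathbb B\subset\mathbb R^n$ and every $\varepsilon>0$, some waveform makes eqn. (2) emulate the target with error $\varepsilon$.

Realising prescribed vector fields inside a larger system is an established strategy for parabolic equations [13] and recurrent neural networks [14]. We need only the following elementary form of it, in which all functions are continuous.

**Lemma 1.** *If $\dot x=Y(x)$ emulates $X$ with error $\varepsilon$, then so do the following systems.*

*(i) Any system uniformly close enough to $Y$ on the cell.*

*(ii) The system $\dot x=Y(x)$, $\dot z=-\lambda z+Z(x)$.*

*(iii) The system $\dot x=\tilde Y(x,z)$, $\dot z=-\kappa\Lambda z+Z(x,z)$ for large $\kappa$, provided that $\tilde Y(x,0)=Y(x)$ and $\Lambda+\Lambda^T\succ0$. If $Z=0$, any $\kappa>0$ will do.*

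*Proof.* Part (i) holds because emulation consists of strict inequalities on compact sets. For (ii), multiply the cell by a ball of radius greater than $\max|Z|/\lambda$. For (iii), multiply it by a ball $|z|\le\theta$ so small that the old inequalities hold for $\tilde Y$. On the new face, $z\cdot\dot z\le-c\kappa\theta^2+\theta\max|Z|$ for some $c>0$. This is negative under the stated conditions. ∎

### 3.1 Selective pulses

Let $B$ be the incidence matrix between junctions and floating nodes, and let $\Omega=B(B^TB)^{-1}B^T$ be the Kirchhoff projector [15]. A pattern $u$ produces junction voltages $w$ in the resting network. We say that it *selects* junction $e$ if $w_e>|w_j|$ for all $j\ne e$.

Fix a set $S$ of junctions, which we call *active*. For $e\in S$, define the cone

$$\mathcal C_e=\big\{(\Omega_{ej}w_j)_{j\in S}:\ u\text{ selects }e\big\}\subset\mathbb R^S.$$

**Lemma 2.** *Consider a system on $\mathbb R^S$ of the form*

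$$\dot y_e=-\lambda y_e+b_e-a_{e0}\cdot y+\sum_{k\ge1}c_{ek}\,e^{-a_{ek}\cdot y}, \tag{6}$$

*with finite sums, $b_e\in\mathbb R$, $c_{ek}\ge0$, $a_{ek}\in\mathcal C_e$ and $a_{e0}\in\mathcal C_e\cup\{0\}$. If it emulates $X$ with error $\varepsilon$, then so does eqn. (2) for some waveform.*

*Proof.* As $s\downarrow0$, we have $(e^{-sa\cdot y}-1)/s\to-a\cdot y$ uniformly on compact sets. By Lemma 1(i), we may therefore take $a_{e0}=0$. Translating $y$ by $b/\lambda$ removes $b$ and only multiplies the $c_{ek}$ by positive constants. So we may also take $b=0$.

For a large amplitude $A$, put $y_j=A\,\Delta G\,(g_j-g_0)$ for every junction, so that $G_j=1+y_j/A$. Under the pattern $Au$, the vector $v-Aw$ lies in the range of $B$. Kirchhoff's current law gives $B^T\mathrm{diag}(G)\,v=0$ and $B^Tw=0$. Hence $v=A\,(I+\Omega\,\mathrm{diag}(y)/A)^{-1}w$. Uniformly for bounded $y$, this gives

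$$v_e=Aw_e-\sum_j\Omega_{ej}w_jy_j+O(1/A). \tag{7}$$

For each term $(e,k)$ of eqn. (6), take a pattern $u$ that selects $e$ and yields $a_{ek}$. Apply $Au$ for the fraction

$$p_{ek}=\frac{c_{ek}\,e^{-Aw_e}}{A\,\alpha\,\Delta G}$$

of the period. Ground all electrodes for the remaining time, whose fraction tends to 1.

As $A\to\infty$, there are three contributions to $\dot y$.

- The grounded interval contributes $-\lambda y_j$ to every junction.
- By (E) and eqn. (7), the pulse contributes $c_{ek}\exp(-\sum_j\Omega_{ej}w_jy_j)$ to $\dot y_e$.
- Near $g_0$, (E) gives $|F|\le Ce^{|v|}$. The pulse therefore contributes $O(e^{-A(w_e-|w_j|)})\to0$ to every other junction $j$.

These limits are uniform on compact sets. In the limiting system, the inactive junctions obey $\dot y_j=-\lambda y_j$. When these variables vanish, the active junctions obey eqn. (6). Lemma 1(iii), followed by Lemma 1(i), completes the proof. For large $A$, the cell lies inside the physical range of $g$. ∎

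Conditioning the switching of one junction on the states of others through shared wires is the idea behind stateful logic [16]. Lemma 2 is an analogue counterpart for volatile junctions.

### 3.2 Universality with three electrodes

**Theorem 2.** *For every $n$ there is a graph with three electrodes that is $n$-universal for every junction law satisfying (E).*

The graph depends only on $n$. The difficulty is that patterns on three electrodes, modulo constants, form a two-dimensional space. We overcome it with two kinds of active junction. Slow *neurons* supply the nonlinearity. Fast *relays* set the couplings between the neurons.

**Proposition 1.** *For every $K$ there is a three-electrode graph with a set $\mathcal N$ of $K$ neurons and a set $\mathcal R$ of relays that has the following property. For every real $K\times K$ matrix $W$, there is a matrix $J$ on $S=\mathcal R\cup\mathcal N$ whose row $J_e$ lies in $\mathcal C_e$ for each $e$, with*

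$$J_{\mathcal{RR}}+J_{\mathcal{RR}}^T\succ0,\qquad \Sigma:=J_{\mathcal{NN}}-J_{\mathcal{NR}}J_{\mathcal{RR}}^{-1}J_{\mathcal{RN}}=W. \tag{8}$$

*Proof.* We first allow resistors and an ideal ground, and remove them at the end.

*Step 1: the template.* Take $K$ hub nodes, labelled $1,\dots,K$, and give the ground the label $0$. Neuron $k$ joins the ground to hub $k$. A separate path of $4K+1$ relays also joins the ground to hub $k$. The $4K$ interior nodes of each path carry, in order, the labels

$$1,0,1,0,\quad2,0,2,0,\quad\dots,\quad K,0,K,0.$$

Tie each interior node, by a resistor of conductance $\gamma$, to the hub or ground with the same label. Also give every node a unit resistor to ground.

Orient the active junctions from the ground towards their hub. Let $\mathbf b_e$ be their incidence vectors, let $L$ be the grounded Laplacian, and put $M_{ej}=\mathbf b_e^TL^{-1}\mathbf b_j$. The relays form a tree, so $M_{\mathcal{RR}}\succ0$. Similarly, $M_{\mathcal{NN}}\succ0$.

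The incidence vectors along path $k$ sum to that of neuron $k$. Hence

$$M_{\mathcal{NR}}=E\,M_{\mathcal{RR}},$$

where $E_{ke}$ is 1 if relay $e$ lies on path $k$, and 0 otherwise.

Next put $H_\gamma=M_{\mathcal{RN}}M_{\mathcal{NN}}^{-1}$. When currents are injected at the hubs only, this matrix maps hub potentials to relay voltages. If the hub potentials are bounded by 1, the maximum principle bounds all potentials by 1. The current law at an interior node then shows that its potential is within $5/\gamma$ of the node to which it is tied.

Thus $H_\gamma\to H$ as $\gamma\to\infty$. Here $H_{el}=\pm1$ if relay $e$ has an end labelled $l\ge1$, and $H_{el}=0$ otherwise.

*Step 2: tunable couplings.* We shall arrange that patterns are parametrised by $d\in\mathbb R^2$, with active junction voltages $w_j=d\cdot\beta_j$. Provisionally, take

$$\beta_e=(1,0),\quad d_e=(1,t_e)\quad(e\in\mathcal R);\qquad \beta_k=(0,1),\quad d_k=(\tau_k,1)\quad(k\in\mathcal N).$$

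The $\tau_k\in(\tfrac12,1)$ are fixed and distinct, while the $t_e\in(-1,1)$ are adjustable. Put $J_{ej}=M_{ej}\,d_e\cdot\beta_j$, and let $D_t$ and $D_\tau$ be the diagonal matrices of the $t_e$ and $\tau_k$. Then

$$J=\begin{pmatrix}M_{\mathcal{RR}}&D_tM_{\mathcal{RN}}\\ D_\tau M_{\mathcal{NR}}&M_{\mathcal{NN}}\end{pmatrix},\qquad \Sigma(t)=(I-D_\tau ED_tH_\gamma)\,M_{\mathcal{NN}}. \tag{9}$$

The entry $(ED_tH)_{kl}$ is a signed sum of four of the $t_e$ when $k\ne l$, and of five when $k=l$. Different entries involve disjoint groups of variables, so $t\mapsto ED_tH$ is onto.

The equation $ED_tH=D_\tau^{-1}$ has a solution with all $|t_e|<2/5$, because $1/\tau_k<2$. Each group has at least four variables. We can therefore move any $t_e$ within the solution set while holding any other chosen $t_j$ fixed. A generic nearby solution thus has distinct entries.

These properties persist for large $\gamma$. Fix such a $\gamma$. The affine map $\Sigma$ is then onto, and it vanishes at a point $t^0$ with distinct entries in $(-1,1)$.

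Choose a small closed ball $\mathcal T$ about $t^0$. By the implicit function theorem, the following two properties survive every sufficiently small change of $M$ and the $\beta_e$:

- $\Sigma(\mathcal T)$ contains a neighbourhood of the zero matrix;
- $J_{\mathcal{RR}}+J_{\mathcal{RR}}^T\succ0$ throughout $\mathcal T$.

The changes made below are taken this small.

*Step 3: selection.* Let $\hat d_e$ be the unit vector along $d_e$ at $t=t^0$. These vectors are distinct. By choosing $\mathcal T$ small, we may assume that $d_e\cdot\hat d_e>0$ and $d_e\cdot\hat d_e>d_e\cdot\hat d_j$ for all $j\ne e$ and $t\in\mathcal T$.

Replace each $\beta_e$ by $\beta_e+\delta\hat d_e$. For junctions $e,j$ of the same kind, $d_e\cdot\beta_j=1+\delta\,d_e\cdot\hat d_j$. For junctions of different kinds, $|d_e\cdot\beta_j|$ is $|t_e|+O(\delta)$ or $\tau_e+O(\delta)$. Hence, for small $\delta>0$,

$$d_e\cdot\beta_e>\max\big(1,\,|d_e\cdot\beta_j|\big)\qquad(j\ne e,\ t\in\mathcal T). \tag{10}$$

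*Step 4: three electrodes.* Replace the grounded end of each path, and of each neuron, by a new node with its own large conductance to ground. This changes $M$ arbitrarily little. The active junctions now form disjoint paths. We can therefore assign points $P_r\in\mathbb R^2$ to the nodes so that the difference across each active junction $e$ is $\beta_e$.

Let $\gamma_r>0$ be the total conductance from node $r$ to ground, and let $c_{rr'}$ be the conductances between nodes. Define $P_r'$ by

$$\gamma_r(P_r'-P_r)=\sum_{r'}c_{rr'}(P_r-P_{r'}). \tag{11}$$

Choose a triangle with vertices $V_1,V_2,V_3$ that contains every $P_r'$ in its interior. Split each $\gamma_r$ into resistors to three electrodes, in proportion to the barycentric coordinates of $P'_r$. This leaves $L$ unchanged.

When electrode $i$ is held at $d\cdot V_i$, eqn. (11) is the current law for the node potentials $d\cdot P_r$. Thus $w_e=d\cdot\beta_e$, as required.

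*Step 5: identical junctions.* Perturb the resistor conductances to rational values. This changes $M$ and the $\beta_e$ slightly and preserves eqn. (10). Replace a resistor of conductance $i/j$ by $i\ell$ parallel chains, each of $j\ell$ resting junctions.

The replacement is electrically equivalent, so $\Omega_{ej}=M_{ej}$ on $S$. Each new junction carries a voltage $O(1/\ell)$. For large $\ell$, eqn. (10) shows that $d_e$ selects $e$ in the whole network. Therefore $J_e\in\mathcal C_e$ for all $t\in\mathcal T$.

The graph is now fixed. Given $W$, choose $s>0$ and $t\in\mathcal T$ with $\Sigma(t)=sW$. Dividing the neuron rows of $J$ by $s$ gives eqn. (8). ∎

*Proof of Theorem 2.* We may assume $\varepsilon<\min_{|\xi|=1}(-\xi\cdot X)$. The error bound then implies inward flow through the face $|\xi|=1$.

*Step 1: a rate network of fixed size.* Kolmogorov's theorem [17] states that every continuous function on $[-1,1]^n$ has the form $\sum_{q=0}^{2n}\Phi_q\big(\sum_{j=1}^nf_{qj}(\xi_j)\big)$. All the univariate functions are continuous, and the $f_{qj}$ do not depend on the function represented. We use it to fix the size of a neural network, as in Ref. [18].

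Extend $X$ continuously to the cube and apply the theorem to each component. Approximate first the outer and then the inner functions by polynomials. This gives a field

$$\tilde X_i(\xi)=\sum_q\Phi_{iq}\Big(\sum_jf_{qj}(\xi_j)\Big),\qquad|\tilde X-X|<\varepsilon/2\ \text{ on }\mathbb B.$$

Consider the system

$$\dot h_{qj}=\lambda\big(f_{qj}(\xi_j)-h_{qj}\big),\qquad \dot o_{iq}=\lambda\Big(\Phi_{iq}\big(\textstyle\sum_jh_{qj}\big)-o_{iq}\Big),\qquad \dot\xi_i=\nu\sum_qo_{iq}. \tag{12}$$

Use the coordinates $\tilde h_{qj}=h_{qj}-f_{qj}(\xi_j)$ and $\tilde o_{iq}=o_{iq}-\Phi_{iq}(\sum_jf_{qj}(\xi_j))$. On bounded sets,

$$\nu^{-1}\dot\xi=\tilde X+O(|\tilde o|),\qquad\dot{\tilde o}=-\lambda\tilde o+O(|\tilde h|)+O(\nu),\qquad\dot{\tilde h}=-\lambda\tilde h+O(\nu).$$

Choose a small radius for $\tilde o$, then a much smaller radius for $\tilde h$, and then a much smaller $\nu$. The resulting cell shows that eqn. (12) emulates $X$ with error $\varepsilon$.

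This system has $n(4n+3)$ variables. It has the form $\dot x_i=-\lambda x_i+\chi_i((W_0x)_i)$, with continuous $\chi_i$ and a constant matrix $W_0$. For the variables $\xi_i$, the function $\chi_i$ is the identity.

*Step 2: positive coefficients.* On a compact interval, $\chi_i(s)$ is a uniform limit of polynomials in $e^{-s}$. By Lemma 1(i), we may replace it by $\chi_i^+-\chi_i^-$, where both terms have the form

$$b+\sum_{l\ge1}c_le^{-ls},\qquad c_l\ge0. \tag{13}$$

Introduce variables $x^\pm$ with $\dot x_i^\pm=-\lambda x_i^\pm+\chi_i^\pm\big((W_0(x^+-x^-))_i\big)$. Lemma 1(ii) applies in the coordinates $x=x^+-x^-$ and $z=x^-$.

After relabelling, we have a system $\dot y_k=-\lambda y_k+\chi_k((Wy)_k)$ that emulates $X$. It has $K=2n(4n+3)$ variables, and every $\chi_k$ has the form (13).

*Step 3: the relays.* Take the graph of Proposition 1 for this $K$, and the matrix $J$ for this $W$. With relay variables $z$, consider

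$$\dot z=-\lambda z-\kappa(J_{\mathcal{RR}}z+J_{\mathcal{RN}}y),\qquad\dot y_k=-\lambda y_k+\chi_k\big((J_{\mathcal{NR}}z+J_{\mathcal{NN}}y)_k\big).$$

This has the form (6). In the coordinate $\tilde z=z+J_{\mathcal{RR}}^{-1}J_{\mathcal{RN}}y$, it becomes

$$\dot{\tilde z}=-\kappa J_{\mathcal{RR}}\tilde z+Z(y,\tilde z),\qquad\dot y_k=-\lambda y_k+\chi_k\big((Wy+J_{\mathcal{NR}}\tilde z)_k\big),$$

where $Z$ does not depend on $\kappa$. By Lemma 1(iii), it emulates $X$ for large $\kappa$. Lemma 2 supplies the waveform. ∎

For the law (3), Theorems 1 and 2 together show that three is the least number of electrodes that permits universality.

### 3.3 Universality in disordered networks

Self-assembly does not produce the graph of Proposition 1, but additional electrodes remove the need to design it. Consider any connected network, the *bulk*, and join each of $N$ electrodes to a bulk node through one contact junction. Let $\rho$ be the largest effective resistance between contact nodes within the resting bulk.

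**Theorem 3.** *Under (E), this network is $n$-universal in either of the following cases.*

*(a) $N=3n+4$ and $\rho<1/(2N)$.*

*(b) $N=n+4$ and the bulk is a single wire, that is, one node.*

If the bulk Laplacian has spectral gap $\mu$, then $\rho\le2/\mu$. Case (a) therefore covers every bulk with $\mu>4N$, whatever its size or wiring.

*Proof.* Let $S$ contain all contacts except one spare, labelled $0$. Orient all contacts alike.

The voltages $(w_j)_{j\in S}$ can be prescribed freely. To do so, set $w_0=-\sum_{j\in S}w_j$, solve for the bulk potentials, and place each electrode at the required offset from its contact node.

For contacts $e$ and $j$, the entry $\Omega_{ej}$ is the potential at contact node $j$ when unit current enters contact node $e$ and all electrodes are grounded. It is positive. Hence $w\mapsto(\Omega_{ej}w_j)_j$ is a linear isomorphism of $\mathbb R^S$, and each $\mathcal C_e$ is open.

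*Step 1: a sufficient condition.* Suppose that a symmetric matrix $\Pi\succeq0$ on $\mathbb R^S$ has rows $\Pi_e\in\mathcal C_e$. Suppose also that its kernel has dimension $n$ and is orthogonal to the all-ones vector $\mathbf 1$. Let the rows of $U$ be an orthonormal basis of that kernel, and put $\xi=Uy$ and $z=y-U^T\xi$.

By the Stone–Weierstrass theorem, $\lambda\xi+X(\xi)$ can be approximated uniformly on $\mathbb B$ by a finite sum $\sum_k\ell_ke^{-\omega_k\cdot\xi}$, with $\ell_k,\omega_k\in\mathbb R^n$.

Put $c_k=U^T\ell_k+C\mathbf 1$. For large $C$, its entries $c_{ek}$ are non-negative, and $Uc_k=\ell_k$ because $U\mathbf 1=0$. Put $a_{ek}=s\Pi_e+U^T\omega_k$. For large $s$, this lies in the open cone $\mathcal C_e$. Thus

$$\dot y_e=-\lambda y_e-\kappa(\Pi y)_e+\sum_kc_{ek}e^{-a_{ek}\cdot y}$$

has the form (6).

At $z=0$, it gives $\dot\xi=-\lambda\xi+\sum_k\ell_ke^{-\omega_k\cdot\xi}$, which is as close to $X$ as we wish. Moreover, $\dot z=-\kappa\Pi z+Z$, where $Z$ does not depend on $\kappa$ and $\Pi$ is positive definite on the space of $z$. Lemmas 1(iii) and 2 give $n$-universality.

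It now suffices to find a symmetric $\Pi^0\succeq0$ with rows in the cones and $\dim(\ker\Pi^0\cap\mathbf 1^\perp)=n$. We then take $\Pi=\Pi^0+\delta\mathbf 1\mathbf 1^T$ with small $\delta>0$.

*Step 2: case (a).* Divide $S$ into $n+1$ triples. Let $\Pi^0$ be block diagonal, with diagonal entries $1$ and entries $-\tfrac12$ elsewhere in each block. It is positive semidefinite. Its kernel consists of the vectors that are constant on each triple, so the dimension condition holds.

If a total current $I$ crosses the bulk between contact nodes, the bulk potentials vary by at most $I\rho$. This follows by decomposing the current into source–sink pairs and applying the maximum principle to each pair. In particular, $0\le\Omega_{ee}-\Omega_{ej}\le\rho$.

The $N$ numbers $\Omega_{ej}$ are also the exit currents, so they sum to 1. Thus $\Omega_{ee}\ge1/N>2\rho$, and hence $1\le\Omega_{ee}/\Omega_{ej}<2$.

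Set $w_j=\Omega_{ee}\Pi^0_{ej}/\Omega_{ej}$ for $j\in S$. Then $w_e=1$, the other two members of its triple have voltages in $(-1,-\tfrac12]$, and the remaining active voltages vanish. It follows that $w_0\in[0,1)$. The total current is less than 2, so every bulk voltage is less than $2\rho<1$ in magnitude. The pattern selects $e$, and therefore $\Pi^0_e\in\mathcal C_e$.

*Step 3: case (b).* Here all $\Omega_{ej}$ are equal. Perturb $n+3$ equally spaced angles $\theta_j$ so that they are distinct modulo $\pi$ and still satisfy $|\sum_je^{i\theta_j}|<1$. Put $\Pi^0_{ej}=\cos(\theta_e-\theta_j)$.

The pattern $w_j=\Pi^0_{ej}$ has $w_e=1$, and every other voltage, including $w_0$, has magnitude below 1. It therefore selects $e$. The matrix $\Pi^0$ is positive semidefinite, with range spanned by $(\cos\theta_j)_j$ and $(\sin\theta_j)_j$. These two vectors and $\mathbf 1$ are linearly independent, so the dimension condition holds. ∎

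## 4 Memory in multi-terminal SOMNs

### 4.1 Attractors, oscillations and chaos

**Corollary.** *For an $n$-universal network, suitable waveforms give eqn. (2) the following behaviour.*

*(a) For $n=1$, any prescribed number of disjoint trapping regions, and hence at least that many attractors.*

*(b) For $n=2$, a trapping region without equilibria. No continuous function then decreases strictly along all non-stationary trajectories.*

*(c) For $n=3$, positive topological entropy.*

*In particular, a single wire with five, six or seven junctions suffices for (a), (b) or (c), respectively.*

*Proof.* For (a), choose $X$ with the required number of sinks, and surround them by disjoint intervals into which $X$ points. For small $\varepsilon$, the parts of the cell above these intervals are trapping.

For (b), choose $X$ with a trapping annulus on which it does not vanish. For small $\varepsilon$, the part of the cell above the annulus is trapping and has $\dot\xi\ne0$. A strictly decreasing continuous function could not attain its minimum on this compact set.

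For (c), choose a smooth $X$ whose return map on a transverse rectangle is a Smale horseshoe. We use the crossing argument for topological horseshoes [19]. For small $\varepsilon$, the network has a continuous return map on the part of the cell above the two horseshoe strips. Its $\xi$-component is uniformly close to the horseshoe map.

Consider any path in the cell whose $\xi$-projection crosses the rectangle in the expanding direction. It contains one subpath above each strip whose return image crosses the rectangle again. Iterating and taking nested intersections yields a trajectory for every binary itinerary. The strips are separated and the return times are bounded, so the entropy is positive. ∎

*Finite periods.* The true period map is $g\mapsto g+T\bar F(g)+O(T^2)$. Since $\bar F$ points strictly inwards, this map sends the cell into itself for all sufficiently small $T$. The linearly interpolated samples of $\xi$ then satisfy the inequality in Box 2 for all time. The trapping regions and binary itineraries above therefore occur in the driven network itself.

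Conversely, take two electrodes under (U) and (M). For small $T$, the potential $\mathcal V$ decreases by at least $cT$ per period, with $c>0$, outside any given neighbourhood of its minimiser. Every trajectory then ends up in a single region that shrinks to a point as $T\to0$.

### 4.2 Loss of fading memory at moderate amplitude

The universality proofs use large amplitudes, but the loss of fading memory already occurs at moderate ones. Take one wire with six junctions obeying eqn. (3), divided into two triples.

Pattern $k$ holds electrode $k$ at $V$, the other two electrodes of its triple at $-4V/5$, and the other triple at $V/5$. Apply each of the six patterns for a fraction $p$ of the period, and ground the electrodes otherwise. There is a uniform equilibrium $g_e=g_*$, with conductance $G_*$, at which the wire stays at zero potential.

Perturb the conductances by $s_e\delta$, where $s_e=\pm1$ distinguishes the triples. During pattern $k$, every junction voltage changes by $s_k\delta V/(5G_*)$ to first order. Writing $F_v=\partial_vF(g_*,\cdot)$, this mode is an eigenvector with growth rate

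$$-\bar k_P-\bar k_D+\frac{pV\Delta G}{5G_*}\Big[F_v(V)-2F_v(4V/5)-3F_v(V/5)\Big], \tag{14}$$

where $\bar k_P$ and $\bar k_D$ are the time-averaged potentiation and depression rates.

Take $\eta_PV=12$, $\kappa_D=100\kappa_P$, $\Delta G=99G_{\rm off}$ and, initially, $\eta_D=0$. Choose $p$ so that $g_*=1/5$, which requires $\bar k_P=25\kappa_P$ and $pe^{12}\approx20.3$. The first two terms of eqn. (14) sum to $-125\kappa_P$, while the last exceeds $150\kappa_P$. The rate is positive, and it remains so for small $\eta_D>0$.

The equilibrium and the orbits on its unstable manifold are distinct responses to the same input, each defined for all past times. The averaged dynamics therefore lacks the echo-state property [20], although every junction is volatile.

## 5 Outlook

These results locate the limit of the effective-potential picture for rapidly driven unipolar networks. With two electrodes, an exact potential exists on every graph. With three, exponential junction kinetics allow arbitrary dynamics. Theorem 1(b) shows that a condition on the kinetics is needed, since laws that are affine in $v^2$ retain a potential for any number of electrodes. In the noiseless model, the number of storable states has no bound in terms of the number of junctions.

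The universality theorems are existence results within the lumped model. We give no quantitative bounds on the amplitudes and repetition rates that they require. The conductance excursions are of order $1/A$, so noise, parasitic capacitance and the finite voltage range of eqn. (3) will limit what a real device can emulate. The approximation is uniform and does not control derivatives. In Theorem 2, the variable $\xi$ is an internal combination of conductances, whereas on a single wire these conductances can be measured from the electrodes.

Two questions follow. One is how the attainable complexity scales with amplitude and noise. The other is whether a typical self-assembled network is already universal with a bounded number of electrodes. The example of sec. 4.2 offers a first experimental test, since it needs only one wire and six junctions.

## References

1. F. Caravelli, G. Milano, A. Stieg, C. Ricciardi, S. A. Brown and Z. Kuncic, Self-organising memristive networks as physical learning systems, arXiv:2509.00747 (2025).
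2. F. Caravelli, F. C. Sheldon and F. L. Traversa, Global minimization via classical tunneling assisted by collective force field formation, *Sci. Adv.* **7**, eabh1542 (2021).
3. F. Caravelli, G. Milano, C. Ricciardi and Z. Kuncic, Mean field theory of self-organizing memristive connectomes, arXiv:2301.10145 (2023).
4. F. Barrows, F. Sheldon and F. Caravelli, Network analysis of memristive device circuits: dynamics, stability and correlations, arXiv:2402.16015 (2024).
5. F. C. Sheldon, A. Kolchinsky and F. Caravelli, The computational capacity of memristor reservoirs, arXiv:2009.00112 (2020).
6. Y. V. Pershin and V. A. Slipko, Dynamical attractors of memristors and their networks, arXiv:1808.07947 (2018).
7. A. Ascoli *et al.*, An analytical approach to engineer multistability in the oscillatory response of a pulse-driven ReRAM, *Sci. Rep.* **14**, 5626 (2024).
8. E. Miranda, G. Milano and C. Ricciardi, Modeling of short-term synaptic plasticity effects in ZnO nanowire-based memristors using a potentiation-depression rate balance equation, *IEEE Trans. Nanotechnol.* **19**, 609 (2020).
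9. D. Hu and D. Cai, Adaptation and optimization of biological transport networks, *Phys. Rev. Lett.* **111**, 138701 (2013).
10. A. Karrenbauer, P. Kolev and K. Mehlhorn, Convergence of the non-uniform Physarum dynamics, arXiv:1901.07231 (2019).
11. A. Lonardi, E. Facca, M. Putti and C. De Bacco, Infrastructure adaptation and emergence of loops in network routing with time-dependent loads, arXiv:2112.10620 (2021).
12. V. Bonifaci *et al.*, Physarum-inspired multi-commodity flow dynamics, arXiv:2009.01498 (2020).
13. P. Poláčik, Complicated dynamics in scalar semilinear parabolic equations in higher space dimension, *J. Differ. Equ.* **89**, 244 (1991).
14. K. Funahashi and Y. Nakamura, Approximation of dynamical systems by continuous time recurrent neural networks, *Neural Netw.* **6**, 801 (1993).
15. F. Caravelli, F. L. Traversa and M. Di Ventra, Complex dynamics of memristive circuits: analytical results and universal slow relaxation, *Phys. Rev. E* **95**, 022140 (2017).
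16. J. Borghetti *et al.*, 'Memristive' switches enable 'stateful' logic operations via material implication, *Nature* **464**, 873 (2010).
17. A. N. Kolmogorov, On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition, *Dokl. Akad. Nauk SSSR* **114**, 953 (1957).
18. V. Maiorov and A. Pinkus, Lower bounds for approximation by MLP neural networks, *Neurocomputing* **25**, 81 (1999).
19. J. Kennedy and J. A. Yorke, Topological horseshoes, *Trans. Amer. Math. Soc.* **353**, 2513 (2001).
20. H. Jaeger, The "echo state" approach to analysing and training recurrent neural networks, GMD Report 148 (2001).
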